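\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nm}{N}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\FN}{F_{\Gamma}^{\unlhd}(n)}
\newcommand{\FS}{F_{\Gamma}^{\leq}(n)}

\begin{document}

\title[Residual Finiteness Growth of Linear Groups]{An Elementary Bound on the Residual Finiteness Growth of Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Residual finiteness growth records how large a finite quotient is needed to tell a short word from the identity. Franz proved that a finitely generated subgroup of $\GL_d(K)$ has normal residual finiteness growth at most $(n\log n)^{d^2-1}$ and non-normal growth at most $(n\log n)^{d-1}$, and that the logarithms can be dropped for certain fields $K$. We give a short elementary proof, which uses neither the Chebotarev density theorem nor the Weil bound. It yields $n^{d^2-1}$ and $n^{d-1}$ for every field, together with the corresponding bounds for subgroups of any linear algebraic group.
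\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\Gamma$ is a residually finite group generated by a finite symmetric set $X$, and write $\|\gamma\|_X$ for word length. The \emph{normal residual finiteness growth} $\FN$ is the least $N$ such that each $\gamma\neq 1$ with $\|\gamma\|_X\leq n$ lies outside some normal subgroup of index at most $N$. Allowing arbitrary subgroups gives the \emph{non-normal residual finiteness growth} $\FS$. The notation $f\preceq g$ means that $f(n)\leq Cg(Cn)$ for a constant $C$, and bounds of this form do not depend on $X$.

Finitely generated linear groups are residually finite by a theorem of Mal'cev \cite{Mal}, proved by mapping the ring of matrix entries to finite fields. Bou-Rabee \cite{Bou} began the quantitative theory. Arithmetic groups were treated in \cite{BK}, and \cite{BM} gave a polynomial bound for all finitely generated linear groups, with an exponent that depends on the field. Franz \cite[Theorem 1.1]{Fr} then found exponents that depend only on the size of the matrices. The purpose of this paper is to give a simpler proof of his theorem, in the following stronger form.

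\begin{theorem}\label{thm:GL}
Let $K$ be any field, let $d\geq 2$, and let $\Gamma\leq \GL_d(K)$ be finitely generated. Then $\FN\preceq n^{d^2-1}$ and $\FS\preceq n^{d-1}$.
\end{theorem}

Franz obtains these bounds when $K$ has characteristic $0$ or is purely transcendental over a finite field. For other fields he has $n\log n$ in place of $n$. The same restriction on $K$ appears in the survey \cite{DFP}, and we know of no earlier removal of the logarithm.

The method also applies inside an algebraic group.

\begin{theorem}\label{thm:G}
Let $G$ be a linear algebraic group over an algebraically closed field $K$, and let $\Gamma\leq G(K)$ be finitely generated.
\begin{enumerate}[(i)]
\item $\FN\preceq n^{\dim G}$.
\item If $H\leq G$ is a closed subgroup whose conjugates have finite intersection, then $\FS\preceq n^{\dim G-\dim H}$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.3]{Fr}, again without logarithms: pass to the algebraic closure of the field and, for a simple Chevalley group, take $H$ to be a proper parabolic subgroup of least codimension. The lower bounds of \cite[Theorem 1.4]{Fr} are a separate result, which we neither use nor reprove. They show that the exponents in Theorem \ref{thm:GL} are optimal for $d\geq 3$.

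The whole difficulty is to keep a word of length $n$ nontrivial over a field with only $O(n)$ elements. Franz treats three kinds of field in turn. Purely transcendental extensions of finite fields are handled directly. Otherwise he passes to a Galois extension and counts ideals that split completely, using Serre's higher dimensional Chebotarev theorem in characteristic $0$ and the effective Chebotarev theorem of Murty and Scherk in characteristic $p$. More recently, Avni and Gelander \cite[\S\S2.1--2.2]{AG} proved a specialization result of the required kind in characteristic $0$. They combine heights and norms with the Chebotarev theorem, the spreading out of geometrically integral components, and the Lang--Weil estimate.

We also use a norm, but we need no Galois extension and no density theorem. We view the matrix entries as functions on a hypersurface with a smooth point at the origin. After reducing the constants modulo one prime, we cut the hypersurface by a plane through the origin. It then suffices to know that a plane curve over $\Fq$ with a smooth rational point has at least $\delta q$ rational points, where $\delta>0$ depends only on the degree. This follows from linear algebra. The characteristic affects only the choice of the prime, for which an estimate of Chebyshev type is enough.

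Section 2 proves these estimates for primes and for curves. They are weak forms of Landau's prime ideal theorem and of the Weil bound, so a reader who accepts those theorems may skip the proofs. Section 3 constructs the small finite fields and deduces both theorems.

\section{Preliminaries}

Throughout, $\OO$ is a finite field or the ring of integers of a number field. In the first case put $|c|=1$ for $c\neq 0$, and $|0|=0$. In the second, let $|c|$ be the largest absolute value of a conjugate of $c$. In both cases $|\cdot|$ is subadditive and submultiplicative, and $|c|\geq 1$ for $c\neq 0$.

The first lemma is proved by Chebyshev's method, with factorials replaced by products of differences as in Gallagher's larger sieve \cite{Gal}. See \cite{Vol} for another adaptation of that method to number fields.

\begin{lemma}\label{lem:prime}
There is a constant $C=C(\OO)$ with the following property. If $n\geq 1$ and $0\neq b\in \OO$ satisfies $|b|\leq 2^n$, then $b$ has nonzero image under a homomorphism $\OO\to\Fq$ with $n<q\leq Cn$.
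\end{lemma}

\begin{proof}
If $\OO$ is a finite field, embed it in its smallest extension with more than $n$ elements. Otherwise let $\nu$ be the degree of the number field and $\Nm$ the absolute norm. Let $\psi(x)$ be the sum of $\log\Nm\pp$ over the prime power ideals $I=\pp^j$, $j\geq 1$, of norm at most $x$. We first show that $\psi(x)\geq cx$ for some $c>0$ and all large $x$.

Fix a $\Z$-basis of $\OO$ whose first element is $1$. For a positive integer $L$, let $B_L$ be the set of elements with all coordinates in $\{1,\dots,L\}$, and put
\[
\mu(L)=L^{-2\nu}\sum_{a\neq a'\in B_L}\log \Nm(a-a').
\]
Then $\mu(L)=\nu\log L+O(1)$. The upper bound holds because $\Nm(a-a')\leq C_0L^\nu$ for a constant $C_0$. For the lower bound, fix all coordinates of $a$ and $a'$ except the first coordinate $j$ of $a$. Then $\Nm(a-a')=|\chi(j)|$ with $\chi$ monic of degree $\nu$. For $u\geq 1$, the inequality $|\chi(j)|\leq u^\nu$ puts $j$ within $u$ of a root of $\chi$, so it has at most $3\nu u$ integer solutions. Hence the $i$th smallest of the $L$ numbers $\max(1,|\chi(j)|)$ is at least $(i/(3\nu))^\nu$. As $L!\geq (L/3)^L$, the mean of their logarithms is at least $\nu\log(L/(9\nu))$.

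Let $\rho_I(L)$ be the proportion of pairs in $B_L\times B_L$ that are congruent modulo $I$. Factoring the ideals $(a-a')$ gives
\[
\mu(L)=\sum_{I=\pp^j}\bigl(\rho_I(L)-L^{-\nu}\bigr)\log\Nm\pp,
\]
and the terms with $\Nm I>C_0L^\nu$ vanish. Fix an integer $M$ so large that $\mu(ML)-\mu(L)\geq 1$ for all $L$. The box $B_{ML}$ is a disjoint union of translates of $B_L$. By Cauchy--Schwarz, a product of two such translates contains no more congruent pairs than $B_L\times B_L$ does. Thus $\rho_I(ML)\leq\rho_I(L)$, and so
\[
1\leq \mu(ML)-\mu(L)\leq L^{-\nu}\,\psi(C_0M^\nu L^\nu)\qquad\text{for all }L.
\]
This proves that $\psi(x)\geq cx$ for large $x$.

Now put $b'=b\prod_{p\leq n}p$. The elementary bound $\prod_{p\leq n}p\leq 4^n$ \cite[Theorem 415]{HW} gives $\Nm b'\leq 8^{\nu n}$. At most $\nu\sqrt{x}$ prime ideals have norm at most $\sqrt x$, and the powers of each contribute at most $\log x$ to $\psi(x)$. So if $b'$ lies in every prime ideal of norm at most $x$, then
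\[
\psi(x)\leq \nu n\log 8+\nu\sqrt{x}\log x .
\]
This fails for $x=Cn$ when $C$ is large. Hence $b'\notin\pp$ for some $\pp$ of norm at most $Cn$. The field $\OO/\pp$ has characteristic greater than $n$, and $b$ is nonzero in it.
\end{proof}

Write $x=(x_1,\dots,x_s)$. We call a polynomial $f(x,y)$ of total degree $k$ \emph{admissible} if the coefficient of $y^k$ is $1$, $f(0,0)=0$, and $f_y(0,0)\neq 0$, where $f_y=\partial f/\partial y$. Suppose that $f\in\OO[x,y]$ is admissible and that $R=\OO[x,y]/(f)$ is a domain. Then $R$ is free over $\OO[x]$ with basis $1,y,\dots,y^{k-1}$, and we write $M_r$ for the matrix of multiplication by $r\in R$. If $r\neq 0$, its norm $\det M_r\in\OO[x]$ is nonzero, and is divisible by $r$ in $R$ by the Cayley--Hamilton theorem.

The next proof uses an auxiliary function, as in Stepanov's method, and the way we show that this function is nonzero is taken from Bombieri \cite{Bom}. There the auxiliary function gives an upper bound on the number of points, and a Galois cover is used to turn it into a lower bound. Ours gives a lower bound directly.

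\begin{lemma}\label{lem:curve}
For each $k$ there is $\delta\in(0,1]$ with the following property. If $q$ is any prime power and $f\in\Fq[t,y]$ is admissible of degree at most $k$, then the set
\[
S=\{c\in\Fq : f(c,y)\text{ has a root in }\Fq\}
\]
has at least $\delta q$ elements.
\end{lemma}

\begin{proof}
Total degree and degree in $y$ are both additive, so the irreducible factor of $f$ that vanishes at the origin is admissible after scaling. We may therefore assume that $f$ is irreducible of degree $k$. Let $R=\Fq[t,y]/(f)$, with fraction field $E$. For $u\in R$, let $\deg u$ be the total degree of the representative of $u$ whose degree in $y$ is less than $k$. Reduction modulo $f$ does not raise total degree, so $\deg uv\leq\deg u+\deg v$, with equality if $u\in\Fq[t]$.

\medskip
\noindent\textbf{Step 1: a relation of low degree.}
Put $m=k^2$ and $\Phi(U,V)=f(t+U,y+V)\in R[U,V]$. Since $\Phi$ has no constant term, the quotient of $E[U,V]/(U,V)^m$ by $\Phi$ has dimension at least $\binom{m+1}{2}-\binom{m}{2}=m$. Hence multiplication by $\Phi$ on $E[U,V]/(U^m,V^m)$ has cokernel, and therefore kernel, of dimension at least $m$. Of the basis monomials $U^iV^j$ with $i,j<m$, only $\binom k2<m$ have degree at least $2m-k$. So the kernel contains a nonzero combination $W$ of the remaining ones. By Cramer's rule we may take the coefficients of $W$ to lie in $R$ and to have degree bounded in terms of $k$. Write
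\begin{equation}\label{eq:rel}
\Phi W=V^mQ+U^mQ',\qquad Q,Q'\in R[U,V],
\end{equation}
where $V^mQ$ collects all the terms divisible by $V^m$. Then $Q$ has total degree less than $m$ and degree less than $k$ in $V$. Also $Q\neq0$, because $U\nmid \Phi$ and $U^m\nmid W$.

\medskip
\noindent\textbf{Step 2: the auxiliary function.}
Put $\xi=t^q-t$, $\eta=y^q-y$ and $w=Q(\xi,\eta)\in R$. The coefficients of $Q(T-t,Y-y)\in R[T,Y]$ lie in the space $R_a=\{u\in R:\deg u\leq a\}$ for some $a$ depending only on $k$. We claim that if $q>ka$, then
\begin{equation}\label{eq:w}
w\neq 0\quad\text{and}\quad \deg w\leq a+(m-1)q .
\end{equation}

Hensel's lemma at the origin gives an $\Fq[t]$-algebra homomorphism $R\to\Fq[[t]]$. A nonzero $u\in R_a$ divides $\det M_u$, which has degree at most $ka$ because the $(i,j)$ entry of $M_u$ has degree at most $a+j-i$. So the power series of $u$ has order at most $ka$. In the same way every nonzero element of $R$ has finite order. By Gaussian elimination, $R_a$ has an $\Fq$-basis $(u_i)$ with distinct orders, all in $[0,ka]$. Expand
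\[
Q(T-t,Y-y)=\sum_i u_i\,v_i(T,Y),\qquad v_i\in\Fq[T,Y].
\]
The $v_i$ are not all zero and have degree less than $k$ in $Y$, so the elements $v_i(t,y)\in R$ are not all zero. Setting $T=t^q$ and $Y=y^q$ gives $w=\sum_i u_i\,v_i(t,y)^q$. The nonzero terms have orders that are distinct modulo $q$, so $w\neq0$. The degree bound follows from $\deg v_i<m$.

\medskip
\noindent\textbf{Step 3: comparison of degrees.}
Since $\Phi(\xi,\eta)=f(t,y)^q=0$ in $R$, equation \eqref{eq:rel} shows that $\xi^m$ divides $\eta^mw$. The ring $R/(\xi,\eta)$ is the ring of $\Fq$-valued functions on the zeros of $f$ in $\Fq^2$. Hence $h=\prod_{c\in S}(t-c)$ lies in $(\xi,\eta)$, and $h^{2m}\in(\xi^m,\eta^m)$. It follows that $\xi^m$ divides $h^{2m}w$. If $q>ka$, then \eqref{eq:w} gives
\[
mq\leq \deg(h^{2m}w)\leq 2m|S|+a+(m-1)q,
\]
that is, $|S|\geq (q-a)/(2m)$. Bounded values of $q$ are covered by the fact that $0\in S$.
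\end{proof}

The last lemma is needed only for Theorem \ref{thm:G}. It is the usual count by Noether normalization; compare \cite[Lemma 2.3]{Fr}.

\begin{lemma}\label{lem:count}
Let $K$ be algebraically closed and let $Y\subseteq K^D$ be a closed set of dimension $e$. There are a finite set $\Sigma\subseteq K$ and a constant $C$ such that $\varphi(Y\cap A^D)$ has at most $Cq^e$ elements, for every subring $A\supseteq\Sigma$ of $K$ and every homomorphism $\varphi:A\to\Fq$.
\end{lemma}

\begin{proof}
Choose polynomials $p_1,\dots,p_e$ such that each coordinate function satisfies, on $Y$, a monic equation over $K[p_1,\dots,p_e]$. Let $\Sigma$ consist of the constants occurring in the $p_j$ and in these equations. The points of $\varphi(Y\cap A^D)$ satisfy the reduced equations. There are at most $q^e$ choices for the values of the reduced $p_j$, and each leaves boundedly many choices for every coordinate.
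\end{proof}

\section{Upper Bounds}

\subsection{Reduction to a small finite field}

\begin{proposition}\label{prop:main}
Let $A$ be an integral domain that is finitely generated as a ring, let $\Gamma\leq\GL_d(A)$ be generated by a finite symmetric set $X$, and let $P$ be a polynomial over $A$ in the $d^2$ matrix entries. There is a constant $C$ with the following property. If $n\geq 1$, $\|\gamma\|_X\leq n$ and $P(\gamma)\neq0$, then there is a surjective homomorphism $\varphi:A\to\Fq$ with $q\leq Cn$ and $\varphi(P(\gamma))\neq0$.
\end{proposition}

\begin{proof}
\textbf{Step 1: coordinates.}
Let $\Omega$ be the algebraic closure of the prime field, taken inside an algebraically closed field containing $A$. The field $\Omega(A)$ is finitely generated over $\Omega$, so it is the function field of an irreducible hypersurface $f=0$ in $\Omega^{s+1}$ for some $s\geq 0$, and this hypersurface has a smooth point \cite[I.4.9 and I.5.3]{Har}. Move that point to the origin. Choose linear coordinates $(x,y)=(x_1,\dots,x_s,y)$ so that neither the linear part nor the top degree part of $f$ vanishes identically on the $y$-axis. After multiplication by a constant, $f$ is admissible, say of degree $k$. In characteristic $0$ we also rescale $y$, replacing $f$ by $l^kf(x,y/l)$ for a suitable positive integer $l$, so that its coefficients are algebraic integers.

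Choose $\OO\subseteq\Omega$ so large that $f\in\OO[x,y]$ and each generator of $A$ is a quotient of polynomials over $\OO$. Since $f$ is monic in $y$, the ring $R=\OO[x,y]/(f)$ embeds in $\Omega(A)$. Choose a common denominator $0\neq g\in R$ such that $A\subseteq R[1/g]$, the matrices in $gX$ have entries in $R$, and $gP$ has coefficients in $R$. None of these choices depends on $\gamma$.

\medskip
\noindent\textbf{Step 2: size.}
Extend $|\cdot|$ to $\OO[x]$ by $\left|\sum c_\alpha x^\alpha\right|=\sum|c_\alpha|\,2^{\deg x^\alpha}$, and to matrices over $\OO[x]$ by summing over the entries. It remains subadditive and submultiplicative, and $|\det M|\leq|M|^k$ for a $k\times k$ matrix $M$.

Given $\gamma$ and $n$, put
\[
r=g^{n\deg P+2}P(\gamma)\neq 0.
\]
The matrix $g^n\gamma$ is a product of $n$ matrices from $g(X\cup\{1\})$, so each of its entries is a sum of $d^{n-1}$ products of $n$ elements from a fixed finite subset of $R$. Moreover $r/g$ is a fixed polynomial over $R$, the homogenization of $gP$, evaluated at these entries and at $g^n$. Hence $r\in gR$ and $|M_r|\leq 2^{O(n)}$. The nonzero polynomial
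\[
h=f_y(0,0)\det M_r\in\OO[x]
\]
therefore satisfies $|h|\leq 2^N$, where $N=C_1n$ for a constant $C_1\geq1$. In particular $\deg h\leq N$, and $|b|\leq 2^N$ for each coefficient $b$ of $h$.

\medskip
\noindent\textbf{Step 3: a prime, a plane and a point.}
Take $\delta$ from Lemma \ref{lem:curve}. Lemma \ref{lem:prime}, applied to a nonzero coefficient of $h$ with $N/\delta$ in place of $n$, gives a homomorphism $\OO\to\Fq$, denoted by a bar, such that
\[
\bar h\neq0\quad\text{and}\quad N/\delta<q\leq Cn
\]
for a constant $C$. As $f_y(0,0)$ divides $h$, the polynomial $\bar f$ is admissible. As $q>\deg\bar h$, there is $v\in\Fq^s$ with $\bar h(v)\neq0$.

Now $\bar h(tv)\in\Fq[t]$ is nonzero, so it has at most $N$ roots. On the other hand $\bar f(tv,y)\in\Fq[t,y]$ is admissible of degree $k$, so by Lemma \ref{lem:curve} there are at least $\delta q>N$ values $c\in\Fq$ for which $\bar f(cv,y)$ has a root in $\Fq$. Thus some point of $\Fq^{s+1}$ is a zero of $\bar f$ but not of $\bar h$. Evaluation at this point defines $\varphi:R\to\Fq$ with $\varphi(h)\neq0$.

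In $R$ the element $g$ divides $r$ and $r$ divides $h$, so $\varphi(g)$ and $\varphi(r)$ are nonzero. Hence $\varphi$ extends to $R[1/g]\supseteq A$, and $\varphi(P(\gamma))\neq0$. Finally, replace $\Fq$ by its subfield $\varphi(A)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:GL} and \ref{thm:G}}

Each proof applies Proposition \ref{prop:main} to finitely many polynomials in the entries $z_{ij}$ of a matrix $z$, so one constant $C$ serves for all of them. We write $\varphi$ also for the induced maps on vectors and matrices. Applied to the entries of $z-1$, the proposition shows that $\Gamma$ is residually finite. We may therefore disregard any fixed finite set of elements of $\Gamma$. The use of $\PGL_d$ and of the determinant in the first proof follows \cite{Fr}.

\begin{proof}[Proof of Theorem \ref{thm:GL}]
Let $A$ be the ring generated by the entries of the elements of $X$, and let $\|\gamma\|_X\leq n$. We disregard the scalar matrices of determinant $1$, of which there are at most $d$.

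If $\det\gamma\neq1$, take $P=\det z-1$. Then $\gamma$ has nontrivial image under $\det\circ\,\varphi:\Gamma\to\Fq^\times$, and the kernel of this map has index less than $q$.

Otherwise $\gamma$ is not scalar, so $P(\gamma)\neq0$ for some $P=z_{ij}$ or $P=z_{ii}-z_{jj}$ with $i\neq j$. Then $\varphi(\gamma)$ is not scalar. It is therefore nontrivial in $\PGL_d(\Fq)$, a group of order at most $q^{d^2-1}$. It also moves a line of $\Fq^d$. The stabilizer of that line in $\Gamma$ omits $\gamma$ and has index at most $(q^d-1)/(q-1)\leq 2q^{d-1}$.

Since $q\leq Cn$ in both cases, the two bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
(i) Embed $G$ in some $\GL_d$ and apply Lemma \ref{lem:count} to its closure in $K^{d^2}$. Let $A$ be generated by $\Sigma$ and the entries of the elements of $X$. If $\gamma\neq1$ has length at most $n$, Proposition \ref{prop:main} gives $\varphi:A\to\Fq$ with $q\leq Cn$ and $\varphi(\gamma)\neq1$. By the lemma, $\varphi(\Gamma)$ has order $O(q^{\dim G})$.

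(ii) Put $e=\dim G-\dim H$. By Chevalley's theorem \cite[Theorem 5.1]{Bor}, $G$ can be embedded in some $\GL_d$ so that $H$ is the stabilizer in $G$ of a line. The $G$-orbit of this line has dimension $e$. Let $Y\subseteq K^d$ be the closure of the union of the lines in the orbit. It has dimension $e+1$ and is stable under $G$ and under scalars. The stabilizers of these lines are the conjugates of $H$, so their intersection $Z$ is finite. Since the Zariski topology is Noetherian, $Z$ is already the common stabilizer of finitely many of the lines, say $Kv_1,\dots,Kv_l$. Let $A$ be generated by the entries of the elements of $X$, the coordinates of the $v_i$, and the set $\Sigma$ that Lemma \ref{lem:count} provides for $Y$.

Let $\gamma\in\Gamma\setminus Z$ have length at most $n$. For some $i$, the matrix with columns $v_i$ and $\gamma v_i$ has a nonzero $2\times2$ minor. Proposition \ref{prop:main} gives a surjection $\varphi:A\to\Fq$ with $q\leq Cn$ that keeps this minor nonzero, so $\varphi(\gamma)$ moves the line spanned by $\varphi(v_i)$. The set $\varphi(Y\cap A^d)$ contains $\varphi(v_i)$ and has $O(q^{e+1})$ elements. It is stable under $\varphi(\Gamma)$ and, as $\varphi$ is surjective, under $\Fq^\times$. Hence the $\Gamma$-orbit of the line has $O(q^{e})$ elements. Its stabilizer omits $\gamma$ and has index $O(n^e)$.
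\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} N. Avni and T. Gelander, \textit{Mixed identities in linear groups --- effective version}, arXiv:2510.03492.

\bibitem{Bom} E. Bombieri, \textit{Counting points on curves over finite fields (d'apr\`es S. A. Stepanov)}, S\'eminaire Bourbaki 1972/73, Exp. 430, Lecture Notes in Math. \textbf{383}, Springer, 1974, 234--241.

\bibitem{Bor} A. Borel, \textit{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{Bou} K. Bou-Rabee, \textit{Quantifying residual finiteness}, J. Algebra \textbf{323} (2010), 729--737.

\bibitem{BK} K. Bou-Rabee and T. Kaletha, \textit{Quantifying residual finiteness of arithmetic groups}, Compos. Math. \textbf{148} (2012), 907--920.

\bibitem{BM} K. Bou-Rabee and D. B. McReynolds, \textit{Extremal behavior of divisibility functions}, Geom. Dedicata \textbf{175} (2015), 407--415.

\bibitem{DFP} J. Der\'e, M. Ferov and M. Pengitore, \textit{Survey on effective separability}, arXiv:2201.13327.

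\bibitem{Fr} D. Franz, \textit{Quantifying residual finiteness of linear groups}, J. Algebra \textbf{480} (2017), 22--58. Numbering as in arXiv:1602.04842.

\bibitem{Gal} P. X. Gallagher, \textit{A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.

\bibitem{HW} G. H. Hardy and E. M. Wright, \textit{An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{Har} R. Hartshorne, \textit{Algebraic Geometry}, Springer, 1977.

\bibitem{Mal} A. I. Mal'cev, \textit{On isomorphic matrix representations of infinite groups}, Mat. Sbornik \textbf{8} (1940), 405--422.

\bibitem{Vol} J. F. Voloch, \textit{Chebyshev's method for number fields}, J. Th\'eor. Nombres Bordeaux \textbf{12} (2000), 81--85.

\end{thebibliography}

\end{document}
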